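\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[Strong topological stability on Cantor spaces]{A short proof of Kawaguchi's theorem on strong topological stability in Cantor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that if a homeomorphism of a Cantor space is topologically stable with surjective semiconjugacies, then it has the shadowing property and a finite non-wandering set. We derive both conclusions from one elementary construction of perturbations. Apart from basic point-set topology, the proof uses only the fact that all Cantor spaces are homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Topological stability has been linked to shadowing since the work of Walters \cite{W}. On a closed manifold, the semiconjugacies that it provides are automatically onto, because they are close to the identity. On a Cantor space they need not be, and Kawaguchi \cite{Ka} showed that requiring them to be onto restricts the dynamics severely. The purpose of this note is to give a short and self-contained proof of his result.

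We first fix the terminology. Let $(X,d)$ be a {\em Cantor space}, that is, a non-empty totally disconnected compact metric space without isolated points, and let $\mathcal{H}(X)$ be its group of homeomorphisms. Write $d_{C^0}$ for the uniform distance between self-maps of $X$, and put
\[
D(f,g)=\max\{d_{C^0}(f,g),\,d_{C^0}(f^{-1},g^{-1})\}\qquad (f,g\in\mathcal{H}(X)).
\]
Following \cite{Ka}, we call $f\in\mathcal{H}(X)$ {\em topologically stable in the strong sense} if each $\epsilon>0$ admits a $\delta>0$ with this property: whenever $g\in\mathcal{H}(X)$ and $D(f,g)<\delta$, some continuous surjection $h:X\to X$ satisfies $h\circ g=f\circ h$ and $d_{C^0}(h,id_X)<\epsilon$. Dropping the surjectivity gives ordinary {\em topological stability}.

A {\em $\delta$-pseudo orbit} of $f$ is a sequence $(x_i)_{i\ge0}$ with $d(f(x_i),x_{i+1})\le\delta$ for all $i$. A {\em $\delta$-cycle} is a finite sequence $(x_i)_{i=0}^m$, $m\ge1$, which satisfies these inequalities for $0\le i<m$ and has $x_m=x_0$. The map $f$ has the {\em shadowing property} if each $\epsilon>0$ admits a $\delta>0$ such that, for every $\delta$-pseudo orbit $(x_i)_{i\ge0}$, some $y\in X$ satisfies $d(f^i(y),x_i)\le\epsilon$ for all $i\ge0$. A point is {\em chain recurrent} if it starts a $\delta$-cycle for every $\delta>0$, and {\em non-wandering} if each of its neighborhoods $U$ meets $f^n(U)$ for some $n\ge1$. The sets of periodic, non-wandering and chain recurrent points satisfy
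\[
Per(f)\subset\Omega(f)\subset CR(f).
\]

\begin{thm}[{Kawaguchi \cite[Theorem 1.3]{Ka}}]\label{main}
Let $f$ be a homeomorphism of a Cantor space which is topologically stable in the strong sense. Then $f$ has the shadowing property and $\Omega(f)$ is finite.
\end{thm}

In \cite{Ka}, shadowing is obtained from Walters' argument and a lemma on moving finite subsets of a Cantor space by small homeomorphisms. The proof of finiteness relies on several further results. Generic Cantor homeomorphisms have zero entropy \cite{AGW,GW}, so $f$ has zero entropy. A theorem of Moothathu \cite{M} then makes $f|_{\Omega(f)}$ equicontinuous, and its minimal sets are periodic orbits or odometers \cite{BK}. Finally, the density of expansive homeomorphisms with shadowing \cite{Ki,S1} and their spectral decomposition \cite{AH} are used to exclude the odometers and to bound the number of periodic orbits.

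The proof below needs none of these results. Let $\tau$ be a Cantor homeomorphism whose orbits all converge to one fixed point. We observe that $f$ is a factor of $\sigma\times\tau$, where $\sigma$ is the shift on {\em any} subshift of symbolic pseudo orbits which uses every cell of a sufficiently fine partition. The largest such subshift gives shadowing and $CR(f)\subset\overline{Per(f)}$. One with finitely many orbits shows that $Per(f)$ is finite.

The ingredients have the following sources. Realizing a pseudo orbit by a perturbation and then applying the semiconjugacy is Walters' idea \cite{W}. Its use for cycles, and the use of a surjective semiconjugacy to pass limit sets from a perturbation to $f$, are in \cite{Ka}. The coding of pseudo orbits by a subshift is standard (see \cite{GM}), as is multiplication by a Cantor set to remove isolated points. The cell-by-cell conjugation in Lemma \ref{factor} is the approximation method of Shimomura \cite[Sections 2 and 3]{S2}. Eventually periodic paths, as in Lemma \ref{small}, underlie the spirals of Akin, Glasner and Weiss \cite{AGW} and the dumbbells of Bernardes and Darji \cite{BD}.

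The earlier result closest to our finiteness argument is due to Batista, Gonschorowski and Tal \cite{BGT}. Using maps similar to $\tau$ and an induction on the number of cells, they approximate any Cantor homeomorphism by one whose $\omega$-limit sets are all periodic orbits. Their statement allows infinitely many such orbits. The simplification here comes from the product $\sigma\times\tau$ with a freely chosen subshift, which gives finitely many without induction and also takes care of shadowing.

Section 2 introduces $\tau$ and the two subshifts. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

Throughout, $X$ is a Cantor space and $f\in\mathcal{H}(X)$.

\subsection{{\it Cantor spaces}}

By Brouwer's theorem, any two Cantor spaces are homeomorphic \cite[Theorem 7.4]{Ke}. Non-empty clopen subsets of a Cantor space are Cantor spaces. So is the product of a Cantor space with any non-empty totally disconnected compact metric space.

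Let $K=(\mathbb{Z}\times X)\cup\{\infty\}$ be the one-point compactification of $\mathbb{Z}\times X$. It is compact, metrizable and totally disconnected, and it has no isolated points, so it is a Cantor space. Define $\tau\in\mathcal{H}(K)$ by $\tau(n,x)=(n+1,x)$ and $\tau(\infty)=\infty$. Then
\[
\lim_{n\to+\infty}\tau^n(z)=\infty\qquad\text{for every }z\in K.
\]

\subsection{{\it Symbolic pseudo orbits}}

A {\em partition} will mean a finite partition $\mathcal{P}$ of $X$ into non-empty clopen sets, called {\em cells}. There are partitions with arbitrarily small cells. For $A,B\in\mathcal{P}$, write $A\to B$ if $f(A)\cap B\ne\emptyset$. Since $f$ maps $X$ onto $X$, we can choose maps $p,s:\mathcal{P}\to\mathcal{P}$ such that $p(A)\to A\to s(A)$ for every cell $A$.

Give $\mathcal{P}^{\mathbb{Z}}$ the product topology and the shift $\sigma(a)_i=a_{i+1}$, and consider the closed invariant set
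\[
\Sigma=\{a\in\mathcal{P}^{\mathbb{Z}}: a_i\to a_{i+1}\text{ for all }i\in\mathbb{Z}\}.
\]
We call $\Lambda\subset\Sigma$ {\em admissible} if it is closed, $\sigma(\Lambda)=\Lambda$, and $\{a_0:a\in\Lambda\}=\mathcal{P}$. The set $\Sigma$ is admissible, since it contains the itinerary of every point of $X$. We also need a small admissible set.

\begin{lem}\label{small}
For every partition there are an admissible set $\Lambda$ and a finite set $Q\subset\Lambda$ such that, for each $a\in\Lambda$, all subsequential limits of $(\sigma^n(a))_{n\ge0}$ lie in $Q$.
\end{lem}

\begin{proof}
For each cell $A$, take the sequence
\[
(\dots,p^2(A),p(A),A,s(A),s^2(A),\dots)\in\Sigma
\]
with $A$ in position $0$. Both tails are eventually periodic, because $p$ and $s$ are self-maps of a finite set. Hence the closure of its two-sided orbit consists of that orbit and the periodic orbits which it approaches in forward and in backward time. Let $\Lambda$ be the union of these finitely many orbit closures, and let $Q$ be the union of the periodic orbits just described.
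\end{proof}

\section{Proof of Theorem \ref{main}}

The stability of $f$ enters only through the next lemma.

\begin{lem}\label{factor}
Suppose that $f$ is topologically stable in the strong sense, and let $\epsilon>0$. Then there is a partition such that, for every admissible $\Lambda$, some continuous surjection $H:\Lambda\times K\to X$ satisfies
\begin{itemize}
\item[(1)] $H\circ(\sigma\times\tau)=f\circ H$;
\item[(2)] $d(H(a,z),x)<\epsilon$ for all $(a,z)\in\Lambda\times K$ and $x\in a_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta\in(0,\epsilon)$ correspond to $\epsilon/2$ in the definition of stability. By uniform continuity, there is a partition such that $A$, $f(A)$ and $f^{-1}(A)$ have diameter less than $\delta/2$ for every cell $A$.

Let $\Lambda$ be admissible. For each cell $A$, the clopen set $\{a\in\Lambda:a_0=A\}\times K$ is a Cantor space, so it is homeomorphic to $A$. Together these homeomorphisms form a homeomorphism $\phi:\Lambda\times K\to X$ with $\phi(a,z)\in a_0$ for all $(a,z)$. Put
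\[
g=\phi\circ(\sigma\times\tau)\circ\phi^{-1}\in\mathcal{H}(X).
\]
If $x=\phi(a,z)$, then $f(x)\in f(a_0)$ and $g(x)\in a_1$, and these two sets meet because $a_0\to a_1$. Likewise $f^{-1}(x)\in f^{-1}(a_0)$ and $g^{-1}(x)\in a_{-1}$, and these two sets meet because $a_{-1}\to a_0$. Therefore $D(f,g)<\delta$.

Stability now gives a continuous surjection $h$ with $h\circ g=f\circ h$ and $d_{C^0}(h,id_X)<\epsilon/2$. The surjection $H=h\circ\phi$ satisfies (1). It satisfies (2) because $\phi(a,z)\in a_0$ and $\operatorname{diam}a_0<\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\epsilon>0$, take the partition provided by Lemma \ref{factor}. Choose $\gamma>0$ so that any two points at distance at most $\gamma$ lie in the same cell.

First let $H$ be the map given by Lemma \ref{factor} for $\Lambda=\Sigma$. Let $(x_i)_{i\ge0}$ be a $\gamma$-pseudo orbit, and let $a_i$ be the cell containing $x_i$. Then $f(x_i)\in a_{i+1}$, so $a_i\to a_{i+1}$. Setting $a_{-i}=p^i(a_0)$ for $i\ge1$, we obtain $a\in\Sigma$. By (1) and (2), the point $y=H(a,\infty)$ satisfies
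\[
d(f^i(y),x_i)=d(H(\sigma^i(a),\infty),x_i)<\epsilon\qquad(i\ge0).
\]
If we start instead from a $\gamma$-cycle $(x_i)_{i=0}^m$, we repeat its cells periodically in both directions and obtain $a\in\Sigma$ with $\sigma^m(a)=a$. The same estimate then holds for $0\le i\le m$, and (1) gives $f^m(y)=y$. As $\epsilon$ was arbitrary, $f$ has the shadowing property and $CR(f)\subset\overline{Per(f)}$.

Next fix one value of $\epsilon$ and its partition. Take $\Lambda$ and $Q$ from Lemma \ref{small}, and let $H':\Lambda\times K\to X$ be the surjection given by Lemma \ref{factor}. Let $x\in Per(f)$ and write $x=H'(a,z)$. By compactness, there are multiples $n_1<n_2<\cdots$ of the period of $x$ such that $\sigma^{n_k}(a)$ converges. Its limit $b$ lies in $Q$, and
\[
x=f^{n_k}(x)=H'(\sigma^{n_k}(a),\tau^{n_k}(z))\longrightarrow H'(b,\infty).
\]
Thus $Per(f)$ is contained in the finite set $H'(Q\times\{\infty\})$. In particular it is closed, so
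\[
\Omega(f)\subset CR(f)\subset\overline{Per(f)}=Per(f).
\]
Hence $\Omega(f)=CR(f)=Per(f)$, and this set is finite.
\end{proof}

Surjectivity was needed only to write $x=H'(a,z)$. If $f$ is merely topologically stable, Lemma \ref{factor} holds with a map $H$ that need not be onto, and the first half of the proof is unchanged. It shows that $f$ has the shadowing property, and that each $\gamma$-cycle of length $m$ is $\epsilon$-shadowed by a fixed point of $f^m$. The latter is the strict periodic shadowing property, so the argument also recovers \cite[Theorem 1.1]{Ka} for Cantor spaces.

\end{document}
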